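\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The Pointwise Minimum of Piecewise Linear Functions:\\[1mm] Crossings, Output Size, and Tight Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of computing the pointwise minimum of $n$ piecewise linear functions with $m$ pieces in total. Blauth et al.\ solved it in $O(m\log n)$ time. We give a deterministic algorithm with running time
\[
O\Bigl(m\log\Bigl(2+\frac{K}{m}\cdot\min\Bigl\{1,\frac hm\Bigr\}\Bigr)\Bigr),
\]
where $K<2nm$ is the number of crossings between the functions and $h$ is the size of the output. This bound is optimal for algebraic computation trees, over the whole range of the parameters.

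The algorithm has two parts. The first reduces the instance in linear time to subproblems whose squared sizes sum to $O(m+K)$. The second is a sweep in which each input piece costs only the logarithm of the number of output edges below it. The sweep is optimal in a further sense: for every placement of the input breakpoints on the $x$-axis, it matches the best worst-case running time of any algorithm designed for that placement.
\end{abstract}

\section{Introduction}

This paper is about computing the pointwise minimum of piecewise linear functions. In routing with time-dependent travel times, this operation turns the arrival time functions of several paths into the earliest possible arrival time. Blauth, Held, M\"uller, Schlomberg, Traub, Tr\"obst, and Vygen \cite{Blauth} showed that $n$ functions with $m$ breakpoints can be handled in $O(m\log n)$ time, which is the time needed to sort the breakpoints. We show that sorting can often be avoided, and we determine how the complexity depends on the crossings, on the output size, and on the positions of the breakpoints.

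\subsection{Problem description}

A \emph{piece} $s$ is an affine function on a non-empty interval $[l(s),r(s))$, its \emph{domain}. An \emph{instance} consists of functions $f_1,\dots,f_n$ on a common interval, which we take to be $[0,1)$. The function $f_i$ is given by a sorted array of $m_i$ pieces whose domains partition $[0,1)$. This partition is the \emph{grid} of $f_i$. We write $m:=\sum_i m_i$ and $f:=\min_i f_i$.

We assume neither continuity nor general position. To break ties, we call a piece \emph{lower} than another one at a point $x$ of both domains if its triple (value at $x$, slope, index of its function) is lexicographically smaller. This orders the functions totally at every $x$. Two pieces change their order at most once.

The \emph{label} of $x$ is the lowest piece at $x$, and an \emph{edge} of $f$ is a maximal interval with constant label. The task is to list the edges and their labels from left to right. We denote the number of edges by $h$. Edges of the minimum of any subset of the pieces are defined in the same way. We often regard an edge as a piece, namely as the restriction of its label.

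A \emph{crossing} is a pair of functions together with a point where their order changes. For continuous functions without overlapping pieces, these are the proper crossings of the graphs. Let $K$ be the number of crossings. The functions $f_i$ and $f_j$ cross at most $2(m_i+m_j)$ times, and every edge starts at a crossing or at the left end of its label. Hence
\begin{equation}\label{eq:trivial}
K\le 2(n-1)m\qquad\text{and}\qquad h\le m+K\le 2m^2 .
\end{equation}

Our algorithms are deterministic and run on the real RAM. They know neither $K$ nor $h$ in advance. Logarithms are to base 2.

\subsection{Outline and contributions}

Our main result (Theorem~\ref{thm:main}) is that the minimum can be computed in time
\begin{equation}\label{eq:main}
O\Bigl(m\log\Bigl(2+\frac{K}{m}\cdot\min\Bigl\{1,\frac hm\Bigr\}\Bigr)\Bigr).
\end{equation}
By \eqref{eq:trivial}, this is never worse than the bound of \cite{Blauth}. The number of functions is replaced by the number of crossings per piece, which is reduced further if the output is small. The running time is linear whenever $K=O(m)$ or $Kh=O(m^2)$.

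We begin with some tools in Section~\ref{sec:basic}. In Section~\ref{sec:sweep} we prove a bound that charges each piece separately. Let $h(s)$ be the number of edges of $f$ that meet the domain of $s$. Let $w(s)$ be the number of pieces whose left endpoint lies in the domain of $s$. Both numbers are at least 1. Summing over all pieces, we define
\[
L:=\sum_s\log(1+h(s))\qquad\text{and}\qquad W:=\sum_s\log(1+w(s)).
\]
We compute $f$ in $O(L)$ time (Theorem~\ref{thm:sweep}), and we show $L=O(W)$. Over the pieces of $f_i$, the numbers $h(s)$ sum to at most $h+m_i$ and the numbers $w(s)$ sum to $m$. So Jensen's inequality gives
\begin{equation}\label{eq:jensen}
L\le m\log\Bigl(2+\frac{nh}{m}\Bigr)\qquad\text{and}\qquad
W\le\sum_{i=1}^n m_i\log\Bigl(1+\frac m{m_i}\Bigr)\le m\log(n+1).
\end{equation}
These estimates can lose a factor of $\log n$. For example, if $m\ge n\log n$ and the functions have their inner breakpoints in pairwise disjoint intervals, then $W=O(m)$.

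In Section~\ref{sec:crossings} we reduce any instance in $O(m)$ time to subproblems whose sizes sum to $O(m)$ and whose squared sizes sum to $O(m+K)$ (Theorem~\ref{thm:decomposition}). Solving them by Theorem~\ref{thm:sweep} yields \eqref{eq:main}.

Section~\ref{sec:lower} contains matching lower bounds, which hold already for continuous functions. The bound \eqref{eq:main} is tight for all values of $n$, $m$, $K$, and $h$ (Corollary~\ref{cor:tight}). In particular, $O(m\log n)$ cannot be improved in terms of $m$ and $n$ alone in this model. Moreover, for \emph{every} choice of the $n$ grids, the worst-case complexity over all instances with these grids is $\Theta(W)$ (Theorem~\ref{thm:universal}).

\subsection{Related work}

The lower envelope of $m$ line segments has $O(m\alpha(m))$ edges, where $\alpha$ is the inverse Ackermann function \cite{HS}. Hershberger \cite{Hershberger} computed it in $O(m\log m)$ time. Chan \cite{Chan} and Nielsen and Yvinec \cite{NY} obtained $O(m\log h)$. For $n$ monotone chains, Lu \cite{Lu} gave an $O(m+nh)$ algorithm.

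Blauth et al.\ \cite{Blauth} cut the domain into chunks with $O(n)$ pieces each. Applying an $O(m\log h)$ algorithm to each chunk leads to the bound $O(m\log(2+nh/m))$, which is contained in both \eqref{eq:main} and \eqref{eq:jensen}. For $K=m\sqrt n$ and $h=m/\sqrt n$, that bound is still $\Theta(m\log n)$, whereas \eqref{eq:main} is linear.

Eppstein, Goodrich, Illickan, and To \cite{EGIT} achieved $O(\sum_i m_i\log(1+m/m_i))$ for pairwise disjoint chains. By \eqref{eq:jensen}, disjointness is not needed. Clarkson, Cole, and Tarjan \cite{CCT} constructed the entire arrangement of $n$ chains in $O(K+m\log^*m+n\log m)$ expected time. This bound is linear in $K$, while \eqref{eq:main} is logarithmic in $K/m$.

Afshani, Barbay, and Chan \cite{ABC} gave instance-optimal algorithms for convex hulls, in a sense that disregards the order of the input. Our results depend on the sorted order within each function. Optimality for all grids is an analogue of the universal optimality of Dijkstra's algorithm \cite{HHRTT,HRR}, and $W$ is a working-set bound in the spirit of Iacono \cite{Iacono}. Our sweep is a gift-wrapping procedure as in \cite{Lu}. It uses the grouping idea of \cite{Chan}, but chooses the size of a group according to the age of its members, as working-set heaps do.

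\section{Basic operations}\label{sec:basic}

We use the following known results. The proofs of the first one need only that two pieces change their order at most once, so they apply with our tie-breaking rule.

\begin{proposition}[Hart, Sharir \cite{HS}; Hershberger \cite{Hershberger}]\label{prop:envelope}
The minimum of $k$ pieces has $O(k\alpha(k))$ edges and can be computed in $O(k\log(k+1))$ time. If the domains have a point in common, it has $O(k)$ edges.
\end{proposition}

\begin{proposition}[Frederickson \cite{Frederickson}; see also \cite{KKZZ}]\label{prop:selection}
Consider a forest of bounded degree with at most $B$ roots, in which no node has a smaller key than its parent. Given the roots and constant-time access to children, one can find $B$ nodes with the smallest keys in $O(B)$ time.
\end{proposition}

We also use linear-time selection and weighted medians \cite{BFPRT}. The next lemma is a kinetic tournament \cite{BGH} on an unbalanced tree.

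\begin{lemma}\label{lem:tournament}
Suppose that a position $x$ moves from left to right, and that each of the initially empty slots $j=0,\dots,J$ holds at most one piece, whose domain contains $x$. Slot $j$ receives $p_j$ pieces in total, and each stays until it ends or is withdrawn. Then the lowest piece in the slots changes $O(\sum_j(j+1)^2p_j)$ times.

In total time $O((J+1)^2+\sum_j(j+1)^3p_j)$, we can maintain this piece together with the next \emph{event}, a position before which it remains lowest unless a slot is modified.
\end{lemma}

\begin{proof}
By Kraft's inequality there is a binary tree in which slot $j$ is a leaf of depth $d_j=2\lfloor\log(j+1)\rfloor+1$. Each node stores its \emph{winner}, the lowest piece in its subtree. An event at a leaf is the end of its piece. An event at an inner node is a change of order between the winners of its children. Each node also stores the position of the next event in its subtree. The events at the current position are found by descending from the root, and the affected nodes are recomputed bottom-up. So an event or a modification at depth $d$ costs $O(d+1)$.

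Suppose that the winners of the children of a node $u$ change $c$ times in total. After each such change, at most one event occurs at $u$ before the next change. So $u$ has at most $c$ events, and its winner changes at most $2c$ times. If $u$ has depth $d$, induction bounds both numbers by $\sum_j 2^{d_j-d}\cdot2p_j$, summed over the leaves $j$ below $u$. Both claims follow because $2^{d_j}\le2(j+1)^2$.
\end{proof}

Throughout the paper, let
\[
t_j:=2^{\lceil(3/2)^j\rceil-1}\qquad(j=0,1,2,\dots).
\]
Then $t_0=1$, the number $t_j$ divides $t_{j+1}$, and $t_{j+1}/t_j=O(\sqrt{t_j})$. We have $\log(1+t_j)=\Theta((3/2)^j)$, and $\alpha(k)=O(j+1)$ for $k\le3t_{j+1}$.

\begin{lemma}\label{lem:compare}
We have $h=O(L)$ and $L=O(W)$.
\end{lemma}

\begin{proof}
Let $S_j$ be the set of pieces $s$ that occur as a label and satisfy $t_j\le h(s)<t_{j+1}$. If the domain of $s\in S_j$ contains $x$, then $s$ labels an edge fewer than $t_{j+1}$ positions away from the edge containing $x$. So fewer than $2t_{j+1}$ of these domains contain any given point.

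Cut $[0,1)$ at every $t_{j+1}$-th left endpoint of $S_j$. This gives $O(\lceil|S_j|/t_{j+1}\rceil)$ intervals, each met by at most $\min\{|S_j|,3t_{j+1}\}$ pieces of $S_j$. By Proposition~\ref{prop:envelope}, the minimum of $S_j$ has $O((j+1)|S_j|)$ edges. Putting these edges into slot $j$ of Lemma~\ref{lem:tournament} shows $h=O(\sum_j(j+1)^3|S_j|)=O(L)$.

For the second claim, let $\rho(s):=(h(s)-1)/w(s)$. Fix $\lambda>0$ and consider the pieces with $\rho(s)\ge\lambda$. Choose a minimal subfamily whose domains have the same union; it covers no point more than twice. All pieces under consideration have their left endpoint in this union. Summing over the subfamily, their number is therefore at most
\[
\sum w(s)\le\frac1\lambda\sum(h(s)-1)\le\frac{2h}\lambda .
\]
Hence the $k$-th largest value of $\rho$ is at most $2h/k$. Since $1+h(s)\le w(s)(2+\rho(s))$, we get
\[
L\le W+\sum_{k=1}^m\log\frac{2m+2h}{k}\le W+m\log\bigl(2e(1+h/m)\bigr).
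\]
As $h=O(L)$, the last term is at most $L/2+O(m)$. Finally, $m\le W$.
\end{proof}

\section{Sweeping without sorting}\label{sec:sweep}

In this section we compute $f$ in $O(L)$ time by moving a position $x$ from 0 to 1. A piece is \emph{current} if its domain contains $x$. Whenever $x$ reaches the left end of an edge of $f$, we perform a \emph{tick}. The ticks are numbered $1,\dots,h$.

Inspecting all current pieces at every tick would cost $\sum_s h(s)$. Instead, pieces that have survived many ticks are combined into bundles, and a bundle is inspected as a single function.

\subsection{Batches and bundles}

We maintain disjoint sets of pieces called \emph{batches}, each of which has a level. A current piece that belongs to no batch is \emph{fresh}. At tick $\tau$ we do the following.
\begin{enumerate}
\item The fresh pieces form a new batch of level 0.
\item For every $j\ge1$ such that $t_j$ divides $\tau$, we dissolve the batches of level $j-1$ that were formed at tick $\tau-t_j$ or earlier. Their current pieces form one new batch of level $j$.
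\end{enumerate}
A batch of level $j$ exists for fewer than $2t_{j+1}$ ticks. Thus at most
\[
q_j:=2t_{j+1}/t_j=O(\sqrt{t_j})
\]
batches of level $j$ exist at a time. This family changes only at ticks divisible by $t_j$. By \eqref{eq:trivial}, there are $O(\log\log(m+2))$ levels.

Let $N_j$ be the number of pieces that ever enter level $j$. Each of them does so once and has $h(s)\ge t_j$. Summing a geometric series for each piece and using Lemma~\ref{lem:compare}, we obtain
\begin{equation}\label{eq:budget}
\sum_j\Bigl(N_j+\frac h{\sqrt{t_j}}\Bigr)\Bigl(\frac32\Bigr)^j=O(L+h)=O(L).
\end{equation}

When a batch of level $j$ is formed, we divide it arbitrarily into \emph{full bundles} of exactly $t_{j+1}$ pieces and at most one \emph{small bundle} with fewer pieces. For each bundle we compute its minimum from $x$ onwards. All its pieces are current, so this minimum has linear size by Proposition~\ref{prop:envelope}. We call its edges the edges of the bundle.

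For each full bundle we also sort its edges and its pieces into one list, by right endpoint. The current pieces of the small bundles of level $j$ are kept in a binary heap $H_j$, keyed by right endpoint. This heap has at most $q_jt_{j+1}$ elements. All these operations cost $O((3/2)^j)$ per piece entering level $j$, and hence $O(L)$ in total by \eqref{eq:budget}.

A full bundle has enough pieces to pay for an inspection at each tick of its life. A small bundle may not, so we combine all small bundles into one function.

\begin{lemma}\label{lem:small}
The lowest current piece of all small bundles can be maintained, in the sense of Lemma~\ref{lem:tournament}, in total time $O(L)$.
\end{lemma}

\begin{proof}
We compute the minimum of the small bundles of level $j$ in chunks, as in \cite{Blauth}. A chunk starts at the position $x$. It ends at the $q_j$-th next right endpoint of an edge of these bundles, or at the last one if there are fewer. We find this point with a heap, using a pointer into each bundle that only moves forward. At most $2q_j$ edges meet the chunk. Their minimum on the chunk has $O(q_j(j+1))$ edges and is computed in $O(q_j\log q_j)$ time. We feed these edges one by one into slot $j$ of Lemma~\ref{lem:tournament}.

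We start a new chunk when $x$ reaches the end of the old one and edges remain, and also at every tick divisible by $t_j$. The bundles of level $j$ have $O(N_j)$ edges altogether, so there are $O(N_j/q_j+h/t_j)$ chunks. Including the cost of the tournament, level $j$ therefore takes time
\[
O\Bigl(\Bigl(N_j+\frac{hq_j}{t_j}\Bigr)\bigl(\log q_j+(j+1)^4\bigr)\Bigr).
\]
The sum over all levels is $O(L)$ by \eqref{eq:budget}.
\end{proof}

\subsection{Finding the next edge}

Many input pieces can begin and end between two ticks. We pass them in groups, without sorting them.

\begin{theorem}\label{thm:sweep}
The pointwise minimum of piecewise linear functions can be computed in time $O(L)=O\bigl(\sum_s\log(1+h(s))\bigr)$, and hence in time $O(W)$.
\end{theorem}

\begin{proof}
We arrange all pieces, and all edges of full bundles, that end after $x$ in a forest. Their keys are their right endpoints.
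\begin{itemize}
\item Each fresh piece is a root.
\item The remainder of the sorted list of a full bundle is a path, rooted at its first element.
\item The heaps are attached to a path $\sigma_0,\sigma_1,\dots$ of auxiliary nodes, rooted at $\sigma_0$. The root of $H_j$ is a child of $\sigma_j$. The key of $\sigma_j$ is the smallest key in $H_j,H_{j+1},\dots$, or 1 if these heaps are empty.
\item Each piece has the next piece of its function, if there is one, as an additional child.
\end{itemize}
This forest is heap-ordered, and each node has at most three children. After a change in $H_j$, the auxiliary keys can be repaired in $O(j+1)$ time, which \eqref{eq:budget} covers. The number of roots is at most
\[
B:=1+(\text{number of fresh pieces})+(\text{number of full bundles}).
\]

We start at $x=0$, find the label $s^*$ in $O(n)$ time, and perform the first tick. Then we repeat the following round.

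\textbf{Step 1:} By Proposition~\ref{prop:selection}, find the $B$-th smallest key $z$ and all nodes with a smaller key. If there are fewer than $B$ nodes, set $z:=1$.

\textbf{Step 2:} Consider the edges of full bundles and the pieces that belong to no batch. Those that meet $[x,z)$ are the \emph{candidates}. A candidate either contains $x$ or directly follows an edge or piece with key less than $z$. So there are $O(B)$ candidates, and we can list them in $O(B)$ time. Let $y$ be the first point of $(x,z)$ at which $s^*$ ends or a candidate is lower than $s^*$. If there is no such point, let $y:=z$.

\textbf{Step 3:} Advance the structure of Lemma~\ref{lem:small} from $x$ to $y$, event by event. If its lowest piece becomes lower than $s^*$ on the way, stop there and let $y$ be this point.

\textbf{Step 4:} Set $x:=y$, and terminate if $x=1$. Remove all pieces and edges with key at most $x$ from the forest, and update the set of fresh pieces. Find the label of $x$ among the fresh pieces, the current edges of the full bundles, and the piece given by Lemma~\ref{lem:small}. If the label has changed, update $s^*$ and perform a tick.

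Every piece meeting the interval traversed in a round lies in a full bundle, in a small bundle, or in no batch. So Steps~2 and~3 ensure that $s^*$ is the label throughout this interval. This proves correctness. Moreover, if $y<z$, then the label changes at $y$.

Apart from the operations on bundles, heaps, and the tournament, which we have already counted, a round takes time $O(B)$ plus the number of nodes whose keys it passes. If the key of $\sigma_j$ is passed, then a piece is removed from some $H_i$ with $i\ge j$. So $O(m+\sum_j(j+1)N_j)=O(L)$ nodes are passed in total.

A round with $y=z<1$ passes at least $B$ nodes, so these rounds cost $O(L)$ together. Every other round ends with a tick or is the last one. There are at most $h$ such rounds. A piece is fresh at the start of at most one of them, because it then ends or enters a batch. A full bundle of level $j$ is present in at most $2t_{j+1}$ of them, which is twice its number of pieces. Hence the values of $B$ in these rounds sum to at most $h+m+2\sum_jN_j=O(L)$.

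The bound $O(W)$ follows from Lemma~\ref{lem:compare}.
\end{proof}

\section{A faster algorithm for functions with few crossings}\label{sec:crossings}

We now cut the domain into intervals and discard, in each interval, functions that stay above another function.

\begin{definition}
A \emph{window} $v$ consists of a half-open interval $I_v$ and a set of $n_v$ functions that includes every function supplying a label in $I_v$. For each of these functions $f_i$ we store the index range of its pieces that meet $I_v$. If $\mu_i$ is their number, the \emph{size} and the \emph{price} of $v$ are
\[
m_v:=\sum_i\mu_i\qquad\text{and}\qquad\pi_v:=\sum_i\bigl(1+\lfloor\log\mu_i\rfloor\bigr).
\]
We write $b_v:=m_v-n_v$ for the number of inner breakpoints of $v$, and $K_v$ for the number of crossings of the instance in $I_v$.
\end{definition}

Since $1+\log\mu\le2\sqrt\mu$, the Cauchy--Schwarz inequality yields
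\begin{equation}\label{eq:price}
n_v\le\pi_v\le\min\{m_v,\,2\sqrt{n_vm_v}\}.
\end{equation}

\subsection{Pruning and splitting a window}

We cannot afford to read all pieces of a window each time we process it. We therefore compare only functions with similar numbers of pieces, so that a successful comparison is paid for by the discarded function. We give up after a few unsuccessful comparisons, each of which certifies many crossings.

\begin{lemma}\label{lem:prune}
Given a window $u$, we can delete functions from it so that the result is a window $v$ with
\begin{equation}\label{eq:pruned}
n_v=O\bigl(\sqrt{m_v}+(K_vm_v)^{1/3}\bigr).
\end{equation}
This takes time $O(\pi_u+m_u-m_v)$.
\end{lemma}

\begin{proof}
Class $c$ consists of the functions with $2^c\le\mu_i<2^{c+1}$. We form the classes in $O(\pi_u)$ time and treat them separately.

While class $c$ contains $N\ge3\cdot2^c$ functions, we perform the following pass. Let $p:=\lfloor N/3\rfloor\ge N/5$. In $O(N)$ time, select the $p$ lowest and the $p$ highest functions of the class at the left end of $I_u$, and match each low one with a high one. Test these pairs one by one, each in $O(2^c)$ time. If a pair keeps its order throughout $I_u$, delete its upper function, which supplies no label there. Otherwise the pair \emph{fails}. As soon as at least $p/2^{c+1}$ pairs have failed in this pass, abort the pass and stop working on the class.

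A pass that is not aborted costs $O(2^cN)$ and deletes at least $p/2$ functions with at least $2^c$ pieces each. In an aborted pass, the successful tests are likewise paid for by the deleted pieces. The selection and the failed tests cost $O(N+2^c(p/2^{c+1}+1))=O(N)$. Each class has at most one aborted pass, and $n_u\le\pi_u$. This proves the time bound.

Consider an aborted pass. At least $p$ functions of the class are unmatched, and at the left end of $I_u$ they lie between the two members of every pair. If a pair fails, each unmatched function must cross one of its members in $I_u$. Different pairs give different crossings, so $K_v\ge p^2/2^{c+1}$.

Thus class $c$ ends with $O(2^c+\sqrt{2^cK_v})$ functions. It also ends with at most $m_v/2^c$ functions. Therefore
\[
n_v=O\Bigl(\sum_c\min\Bigl\{2^c,\frac{m_v}{2^c}\Bigr\}+\sum_c\min\Bigl\{\sqrt{2^cK_v},\frac{m_v}{2^c}\Bigr\}\Bigr).
\]
In each sum the terms decrease geometrically on both sides of the point where the two expressions agree. Their common values at these points are $\sqrt{m_v}$ and $(K_vm_v)^{1/3}$, respectively.
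\end{proof}

We call a window produced by Lemma~\ref{lem:prune} \emph{pruned}. In a pruned window, either $m_v\le2b_v$, or $m_v\le2n_v$ and then \eqref{eq:pruned} gives $m_v^2=O(1+K_v)$. In both cases
\begin{equation}\label{eq:square}
m_v^2=O(1+b_v^2+K_v).
\end{equation}

\begin{lemma}\label{lem:split}
A window $v$ with $b_v\ge1$ can be split in $O(\pi_v)$ time into two windows, each with at most $\frac34b_v$ inner breakpoints and price at most $\pi_v$. Their sizes sum to at most $m_v+\pi_v$.
\end{lemma}

\begin{proof}
For every function with $\mu_i\ge2$, take a median of its inner breakpoints and give it weight $\mu_i-1$. Let $z$ be a weighted median of these points. At least $b_v/4$ inner breakpoints are at most $z$, and at least $b_v/4$ are at least $z$. We cut $I_v$ at $z$, keep all functions on both sides, and find the new index ranges by binary search. At most one piece per function is cut.
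\end{proof}

\subsection{Decomposing an instance in linear time}

The idea is to split and prune until a linear budget is used up. The analysis shows that this cannot happen before the windows are small enough.

\begin{theorem}\label{thm:decomposition}
In $O(m)$ time we can compute windows whose intervals partition $[0,1)$ and which satisfy
\[
\sum_vm_v\le4m\qquad\text{and}\qquad\sum_vm_v^2=O(m+K).
\]
\end{theorem}

\begin{proof}
Start with the entire instance as one window and prune it. Let $\beta_t:=(3/4)^tm$. In stage $t=1,2,\dots$, split every window with $b_v>\beta_t$ once and prune the two parts. By induction, all windows have $b_v\le\beta_t$ after stage $t$. We stop after the first stage $t$ for which $\beta_t<1$ or the prices of all windows split so far sum to more than $m$.

\textbf{Running time.} A split increases the total size by at most its price. So the total size at the start of any stage is at most $2m$. By \eqref{eq:price}, the prices in the last stage sum to at most $2m$, and all prices sum to at most $3m$. Hence the final total size, plus the number of pieces deleted, is at most $4m$. By Lemmas~\ref{lem:prune} and~\ref{lem:split}, splitting and pruning take $O(m)$ time.

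The windows have at most $m$ inner breakpoints together, so stage $t$ splits at most $m/\beta_t=(4/3)^t$ of them. There are thus $O((4/3)^t)$ windows in stage $t$. Going through them in every stage takes $O(m)$ time in total.

\textbf{Sizes.} Let $\kappa:=1+K/m$, and let $V_t$ be the set of windows split in stage $t$. We have $|V_t|\le m/\beta_t$ and $\beta_t\ge3/4$. By \eqref{eq:pruned} and H\"older's inequality,
\[
\sum_{v\in V_t}n_v=O\bigl((m|V_t|)^{1/2}+(Km|V_t|)^{1/3}\bigr)=O\bigl(m(\kappa/\beta_t)^{1/3}\bigr).
\]
By \eqref{eq:price} and the Cauchy--Schwarz inequality,
\[
\sum_{v\in V_t}\pi_v\le2\Bigl(2m\sum_{v\in V_t}n_v\Bigr)^{1/2}=O\bigl(m(\kappa/\beta_t)^{1/6}\bigr).
\]
The right-hand side grows geometrically with $t$, so a bound of the same form holds for the stages $1,\dots,t$ together. Consequently $\beta_t=O(\kappa)$ in the last stage, whichever stopping condition applies. Now \eqref{eq:square} gives
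\[
\sum_vm_v^2=O\Bigl(m+\beta_t\sum_vb_v+K\Bigr)=O(m+\kappa m+K)=O(m+K).\qedhere
\]
\end{proof}

Combining the two algorithms gives our main theorem.

\begin{theorem}\label{thm:main}
Let $f_1,\dots,f_n$ be piecewise linear functions with $m$ pieces and $K$ crossings in total, and suppose that their pointwise minimum has $h$ edges. Then this minimum can be computed deterministically in time
\[
O\Bigl(m\log\Bigl(2+\frac{K}{m}\cdot\min\Bigl\{1,\frac hm\Bigr\}\Bigr)\Bigr).
\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:decomposition}, solve each window by Theorem~\ref{thm:sweep}, and concatenate the results, joining adjacent edges with the same label. If $h_v$ edges of $f$ meet $I_v$, then window $v$ takes time $O(m_v\log(1+h_v))$.

Let $e_v:=\min\{h_v-1,m_v\}$. Applying \eqref{eq:trivial} to the window gives $h_v\le2m_v^2$, and so $\log(1+h_v)=O(\log(2+\sqrt{e_v}))$. Moreover, $\sum_ve_v\le\min\{h,4m\}$. By the Cauchy--Schwarz inequality,
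\[
X:=\sum_vm_v\sqrt{e_v}=O\Bigl(\sqrt{(m+K)\min\{h,m\}}\Bigr).
\]
With $M:=\sum_vm_v\le4m$, Jensen's inequality yields
\[
\sum_vm_v\log(2+\sqrt{e_v})\le M\log\Bigl(2+\frac XM\Bigr)\le4m\log\Bigl(2+\frac X{4m}\Bigr),
\]
because the middle expression is increasing in $M$. The claim follows since $(X/m)^2=O(1+K\min\{h,m\}/m^2)$.
\end{proof}

Running the algorithms of Theorems~\ref{thm:sweep} and~\ref{thm:main} in alternating steps achieves both bounds at once.

\section{Lower bounds}\label{sec:lower}

Fix the $n$ grids. A continuous instance is then determined by the values at the grid points. In this section, an \emph{algorithm} is an algebraic computation tree on these values whose leaves contain the correct sequence of labels. It may depend arbitrarily on the grids. Its running time is the length of the computation path plus the length of the output. This covers deterministic real RAM algorithms with arithmetic operations and comparisons.

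Every algorithm takes $\Omega(m)$ time on an instance in which $f_1$ is strictly below all other functions. Indeed, it must output $m_1$ labels, and it must read every value of the other functions, since lowering any one of them far enough changes the output.

Both of our constructions use the tangents
\[
T_p(x):=p^2-2px=-x^2+(x-p)^2
\]
of the parabola $-x^2$. To build a continuous function, we \emph{select} the pieces in one residue class modulo 3 and prescribe them freely. Every other piece has an endpoint that belongs to no selected piece, and we give all such endpoints a large value $Z$. If the selected pieces have their endpoints strictly above a given Lipschitz function, then the other pieces lie strictly above it for large $Z$. The values will range over a bounded set. So adding one affine function to all $f_i$ makes them non-decreasing with $f_i(x)\ge x$, and the bounds also apply to the arrival time functions of \cite{Blauth}.

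The first bound matches Theorem~\ref{thm:sweep}. Like the convex hull bound of Kirkpatrick and Seidel \cite{KS}, it rests on the theorem of Ben-Or \cite{BenOr}: an algebraic computation tree that decides a subset of $\mathbb R^N$ with $C$ connected components has depth $\Omega(\log C)-O(N)$.

\begin{theorem}\label{thm:lower}
Fix any grids, and consider the continuous instances in which $f_1$ is strictly below all other functions. They all have the same value of $L$, and every algorithm takes time $\Omega(L)$ on one of them.
\end{theorem}

\begin{proof}
In these instances the edges of $f$ are the intervals of the grid of $f_1$, so the grids determine the numbers $h(s)$. Let $f_1$ interpolate $-x^2$ at its grid points. In each other function, select a residue class that maximizes $\sum\log h(s)$. For the set $S$ of selected pieces we then have $L\le m+3\sum_{s\in S}\log h(s)$.

For each $s\in S$, choose one point in the interior of the intersection of its domain with each of the $h(s)$ edges that it meets. Call $p\in[0,1]^S$ \emph{special} if every $p_s$ is one of the points chosen for $s$. A chosen point is not a grid point of $f_1$, so its tangent lies strictly above $f_1$ on $[0,1]$. Fix $\varepsilon>0$ so small that this remains true when all these tangents are lowered by $\varepsilon$.

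For $p\in[0,1]^S$, let $F(p)$ be the instance in which each $s\in S$ is given by $T_{p_s}-\varepsilon$. We take $Z$ so large that $f_1$ is strictly below the other functions whenever $p$ is special. Let $T$ be the largest running time of the algorithm on $F(p)$ for special $p$.

Consider the tree that checks $p\in[0,1]^S$, computes $F(p)$, and accepts if the algorithm stops within time $T$ and reports only pieces of $f_1$. It has depth $T+O(m)$ and accepts all special vectors. On any path between two different special vectors, some coordinate $p_s$ passes a grid point $y$ of $f_1$ in the domain of $s$. At that moment $s(y)=f_1(y)-\varepsilon$, and the tree rejects. So the accepted set has at least $\prod_{s\in S}h(s)$ components. Ben-Or's theorem gives $T=\Omega(L)-O(m)$. Together with $T=\Omega(m)$, this proves the claim.
\end{proof}

Suitable grids now show that Theorem~\ref{thm:main} is best possible. In view of \eqref{eq:trivial}, the restriction $K\le nm$ below affects only constant factors.

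\begin{corollary}\label{cor:tight}
Let $2\le n\le m$, $h\ge1$, and $0\le K\le nm$ be integers. On continuous instances with at most $n$ functions, $m$ pieces, $K$ crossings, and $h$ edges, the worst-case complexity of computing the pointwise minimum is
\[
\Theta\Bigl(m\log\Bigl(2+\frac{K}{m}\cdot\min\Bigl\{1,\frac hm\Bigr\}\Bigr)\Bigr).
\]
\end{corollary}

\begin{proof}
The expression is within a constant factor of $m\log(2+\sqrt{K\min\{h,m\}}/m)$, which is non-decreasing in all parameters. So the upper bound follows from Theorem~\ref{thm:main}.

For the lower bound, let $h':=\min\{h,\lfloor m/2\rfloor\}$ and $\nu:=\max\{1,\lfloor K/(2m)\rfloor\}$. Then $K/(4m)\le\nu\le n/2$. Give $f_1$ a uniform grid with $h'$ intervals, and give $\nu$ further functions uniform grids with $\lfloor m/(2\nu)\rfloor$ intervals. The latter functions have between $m/4$ and $m/2$ pieces in total. In the instances of Theorem~\ref{thm:lower}, each of these pieces satisfies
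\[
h(s)\ge\max\Bigl\{1,\frac{2\nu h'}m\Bigr\}\ge\max\Bigl\{1,\frac{Kh'}{2m^2}\Bigr\}.
\]
These instances have $h'$ edges. Since $f_1$ takes part in no crossing, they have at most $2(\nu-1)m\le K$ crossings by \eqref{eq:trivial}. Theorem~\ref{thm:lower} concludes the proof.
\end{proof}

Finally, we prescribe nothing but the grids. The counting of orders in the next proof is a variant of an argument for interval orders by Cardinal et al.\ \cite{CFJJM}; see also \cite{HRR}.

\begin{theorem}\label{thm:universal}
For every choice of the grids, the worst-case complexity of computing the pointwise minimum of continuous functions with these grids is $\Theta(W)$. The algorithm of Theorem~\ref{thm:sweep} attains this bound for all grids simultaneously.
\end{theorem}

\begin{proof}
Only the lower bound remains to be shown. In every function, select a residue class that maximizes $\sum\log w(s)$. For the set $S$ of selected pieces we have $W\le m+3\sum_{s\in S}\log w(s)$.

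Number all pieces $s_1,\dots,s_m$ by non-decreasing left endpoint. Let each $s\in S$ choose one of the $w(s)$ indices $k$ for which $l(s_k)$ lies in the domain of $s$. Place a point $p_s$ slightly to the right of $l(s_k)$, in the interior of that domain. We can do this so that the points are distinct and ordered by the chosen indices, with ties broken in a fixed way. The choices can be recovered from the resulting order of $S$ and the multiset of chosen indices. There are at most $4^m$ such multisets, so we obtain at least $4^{-m}\prod_{s\in S}w(s)$ different orders.

For any such choice, let each $s\in S$ be given by $T_{p_s}$, and let $Z$ be large. At $p_s$, the piece $s$ touches the parabola and all other functions are strictly above it. So the order of $S$ is a subsequence of the output. An algorithm with worst-case time $T$ has at most $3^T$ different outputs, each with at most $2^T$ subsequences. Hence $6^T\ge4^{-m}\prod_{s\in S}w(s)$. Together with $T=\Omega(m)$, this gives $T=\Omega(W)$.
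\end{proof}

\section{Conclusions}

We determined the complexity of computing the pointwise minimum in terms of the numbers of functions, pieces, crossings, and output edges. We also determined it for every individual placement of the breakpoints. Both bounds improve on $O(m\log n)$ by a factor of up to $\log n$. The lower bounds concern deterministic algebraic algorithms and do not rule out faster algorithms for integer inputs on the word RAM. We have not implemented the algorithms.

\end{document}
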